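\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\title{Weil Algebras and the Cohomology of Full Toroidal Lie Algebras}
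\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cohomology of the Lie algebra of sections of an arbitrary transitive Lie algebroid on a smooth affine variety is determined in all degrees. So is the cohomology of its extensions by one-forms modulo exact forms. Both are expressed through a truncated Weil algebra, and both are finite-dimensional in each degree. For Atiyah algebroids of connected reductive groups a topological description is obtained, and it is shown that no such description exists in general. In particular, the cohomology ring of a full toroidal Lie algebra in $n$ variables is identified with that of $S^3\times\Map((S^1)^n,Y)$ for an explicit space $Y$. It does not depend on the two parameters of the Lie algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

The cohomology of Lie algebras of vector fields was first studied by Gelfand-Fuks, who introduced the \textit{diagonal filtration} and computed the cohomology of formal vector fields (see \cite{Fuk86}). Haefliger \cite{Hae76} and Bott-Segal \cite{BS77} identified the continuous cohomology of smooth vector fields with the cohomology of a space of sections. For algebraic vector fields on a smooth affine variety, the corresponding theorem was proved much later by Hennion-Kapranov in \cite{HK23}. More recently, Gui-Williams \cite{GW26} studied central extensions of derived vector fields on the punctured disk.

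Let $\g$ be a simple Lie algebra and $R=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. The \textit{full toroidal Lie algebra}
\[
\bigl((\g\otimes R)\oplus\Omega^1/dR\bigr)\rtimes\mathrm{Der}(R)
\]
is the analogue in $n$ variables of the affine-Virasoro algebra. Its bracket involves Kassel's cocycle \cite{Kas84} and a cocycle of $\mathrm{Der}(R)$ depending on two parameters. It arises from vertex operator constructions, and its representations were studied in \cite{RM94,Bil06}. Billig-Neeb investigated these twisting cocycles in \cite{BN08}, and Khoroshkin \cite{Kho07} computed the cohomology of formal vector fields extended by formal $\g$-valued functions. To our knowledge, for $n\ge2$ the cohomology of the full toroidal Lie algebra has not been determined beyond low degrees. The theorem of Hennion-Kapranov concerns only its quotient $\mathrm{Der}(R)$.

In this paper, we determine this cohomology in all degrees. More generally, let $L$ be any transitive Lie algebroid on a smooth affine variety $X$, and let $\widehat L$ be an extension of $L$ by $\Omega^1/dR$ attached to an invariant quadratic form. We compute the rings $H^*(L)$ and $H^*(\widehat L)$ from a truncated Weil algebra over the de Rham complex of $X$ (Theorem \ref{thm:main}). The algebroid need not be integrable, and its isotropy need not be reductive. For Atiyah algebroids of connected reductive groups we obtain spaces of sections (Theorem \ref{thm:top}). The full toroidal case is Corollary \ref{cor:toroidal}.

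The space $\Omega^1/dR$ is not a vector bundle, so the diagonal filtration does not apply to $\widehat L$ directly. We replace this space by the complex $R\to\Omega^1$. A connection on $L$ then makes the local cochains an algebra over a truncated Weil algebra, and we prove that the structure map is a quasi-isomorphism. The constants in $R$ are finally removed by a Cartan model with one generator of degree $3$.

Several ingredients are taken from earlier work. Section 3 is the method of Gelfand-Fuks in the algebraic form due to Hennion-Kapranov, for which we give a direct proof in the generality that we need. The invariant theory in Section 4.3 follows Gelfand-Fuks, and without the extension it recovers Khoroshkin's theorem. The untruncated Weil algebra of the extension is that of the string Lie $2$-algebra in \cite{SSS09}. The vector fields are essential throughout. We prove nothing about $\g\otimes R$ alone, for which the expected description by cyclic homology is known to fail in general (see \cite{FGT08}).

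The article is organized as follows. In Section 2 we recall Lie algebroids and local cochains. In Section 3 we show that the cohomology is determined by the local cochains. In Section 4 we construct the extensions and the Weil algebras, and compute the local cohomology. In Section 5 we prove the main theorem. In Section 6 we treat Atiyah algebroids and the full toroidal Lie algebras.

\vspace{10pt}
Throughout, $X$ is a connected smooth affine variety of dimension $n\ge1$ over $\C$. We write $R$, $T$, $\Omega$ and $D$ for its functions, vector fields, de Rham algebra and differential operators. A \textit{bundle} is a finitely generated projective $R$-module, and $U^\vee=\Hom_R(U,R)$. We use the Koszul sign rule. Lie algebra cohomology has trivial coefficients and is defined by arbitrary cochains.

\section{Preliminaries}

\subsection{Transitive Lie Algebroids}

A \textit{transitive Lie algebroid} is a bundle $L$ with a Lie bracket and a surjective $R$-linear Lie algebra morphism $\rho:L\to T$ such that $[a,fa']=f[a,a']+\rho(a)(f)a'$ for $f\in R$. The kernel $\g_X$ of $\rho$ is a bundle of Lie algebras. A \textit{connection} is an $R$-linear splitting $u\mapsto\nabla_u$ of $\rho$. One exists since $T$ is projective.

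\begin{example}[Atiyah algebroids]
The invariant vector fields on a principal $G$-bundle $P$ form a transitive Lie algebroid $\mathrm{At}(P)$. For the trivial bundle it is $(\g\otimes R)\rtimes T$.
\end{example}

\begin{lemma}\label{lem:formal}
Fix a connection, a point $x\in X$ and formal coordinates $x_1,\dots,x_n$ at $x$. Then the completion $L_x$ has a flat connection which agrees with $\nabla$ at $x$. It identifies $L_x$ with $\g[[x_1,\dots,x_n]]\rtimes W_n$, where $\g$ is the fibre of $\g_X$ and $W_n$ is the Lie algebra of formal vector fields.
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal. Filter $L_x$ by $L_x$ itself in degree $-1$ and by $\mathfrak m^{j+1}L_x+\mathfrak m^j\g_X$ in degree $j\ge0$. The element $e=\sum x_i\nabla_{\partial_i}$ acts by $j$ on the $j$-th graded piece. Hence $L_x$ is the product of the eigenspaces of $e$. The eigenspace for $-1$ is abelian and maps isomorphically onto the span of the $\partial_i$, so it defines a flat connection. This agrees with $\nabla$ at $x$, since $[e,\nabla_{\partial_i}]+\nabla_{\partial_i}\in\mathfrak m\g_X$. The horizontal sections of the completion of $\g_X$ form a copy of $\g$.
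\end{proof}

We fix a connection on $L$ and a torsion-free connection on $T$. Let $L'$ be the fibre product over $T$ of $L$ and the Atiyah algebroid of $T$. It is a transitive Lie algebroid with kernel
\[
\kk_X=\mathrm{End}_R(T)\oplus\g_X .
\]
We denote its connection again by $\nabla$, and its curvature by $\Theta\in\Omega^2\otimes_R\kk_X$. The Lie derivative gives a Lie algebra morphism $L\to L'$, $a\mapsto\tilde a=(\mathcal L_{\rho(a)},a)$. Set
\begin{equation}\label{eq:theta}
\theta(a)=\tilde a-\nabla_{\rho(a)}\in\kk_X .
\end{equation}
This is a differential operator in $a$.

\subsection{Local Cochains}

\begin{definition}
A \textbf{local algebra} is a graded module $E=\bigoplus_{i\ge1}E_i$, with each $E_i$ a bundle, together with a square-zero coderivation of degree $-1$ on $\Sym_\C E$. Its Taylor coefficients $E^{\otimes p}\to E$, $p\ge1$, are required to be multidifferential operators. Morphisms are morphisms of differential coalgebras with multidifferential Taylor coefficients.
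\end{definition}

Thus a local algebra is a shifted $L_\infty$-algebra. A Lie algebroid is a local algebra concentrated in degree $1$.

Let $C(E)$ be the graded dual of $\Sym_\C E$, which is the Chevalley-Eilenberg algebra. The \textit{local cochains} are the graded symmetric multidifferential operators $E^{\otimes p}\to R$, $p\ge0$. They form the algebra
\[
\cC(E)=\Sym_R(D\otimes_RE^\vee).
\]
Its differential $\delta$ is precomposition with the coderivation, and is $D$-linear. To give a local algebra structure is the same as to give such a $D$-linear square-zero derivation. Morphisms $E\to E'$ correspond to $D$-linear morphisms of differential algebras $\cC(E')\to\cC(E)$. The fibre of $\cC(E)$ at $x$ is the complex of continuous cochains of the completion $E_x$.

We will also use this dictionary over the ground ring $\Lambda(y)$, where $y$ has degree $3$, and we write $A[y]=\Lambda(y)\otimes A$. The coefficient of $y$ in a differential or a morphism is then a derivation, which may have a constant term. It corresponds to a coderivation with Taylor coefficients for $p\ge0$. Hence $D$-linear differentials and morphisms on the algebras $\cC(E)[y]$ induce differentials and morphisms on the algebras $C(E)[y]$.

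\section{The Diagonal Filtration}

Let $E$ be a local algebra, and let $\bar\cC\subset\cC(E)$ be the part of positive degree. Set $R_k=R^{\otimes k}$ and $D_k=D^{\otimes k}$. The space $M_k=\Hom_\C(R_k,\C)$ is a right $D_k$-module. Let $M_k'$ be the submodule of functionals killed by a power of the ideal of the union of the diagonals $x_i=x_j$ in $X^k$. The iterated coproduct $\Delta^{(k)}$ of $\Sym_\C E$ defines chain maps
\[
\mu_k:(M_k\otimes_{D_k}\bar\cC^{\otimes k})_{S_k}\to C(E),\qquad
\ell\otimes\phi_1\otimes\dots\otimes\phi_k\mapsto\ell\circ(\phi_1\otimes\dots\otimes\phi_k)\circ\Delta^{(k)},
\]
which are natural in $E$. Set $G_k=\C+\sum_{j\le k}\mathrm{Im}\,\mu_j$.

\begin{lemma}\label{lem:diag}
The subcomplex $G_k$ contains all cochains of degree at most $k$, and $\mu_k$ induces an isomorphism
\[
\bigl((M_k/M_k')\otimes_{D_k}\bar\cC^{\otimes k}\bigr)_{S_k}\cong G_k/G_{k-1}.
\]
Moreover the terms of $\bar\cC$ are flat $D$-modules.
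\end{lemma}
\begin{proof}
Fix $p\ge1$, and let $P$ be a homogeneous component of $E^{\otimes p}$. It is a finitely generated projective $R_p$-module, so $Q=\Hom_\C(P,\C)$ is an injective $R_p$-module. For a closed subset $Z\subset X^p$, let $Q_Z$ be the submodule killed by powers of its ideal. Write $Q$ as a direct sum of injective hulls of modules $R_p/\mathfrak p$. Then $Q_Z$ is the sum of those for which $\mathfrak p$ lies in $Z$.

Let $\Delta_k\subset X^p$ consist of the tuples with at most $k$ distinct entries. It is the union of the diagonals $X^\pi\cong X^k$, where $\pi$ runs over the partitions of $\{1,\dots,p\}$ into $k$ blocks. Two distinct such diagonals meet inside $\Delta_{k-1}$. Therefore
\begin{equation}\label{eq:supports}
Q_{\Delta_k}/Q_{\Delta_{k-1}}=\bigoplus_\pi Q_{X^\pi}/Q_{X^\pi\cap\Delta_{k-1}} .
\end{equation}

Fix $\pi$, let $I_\pi$ be the ideal of $X^\pi$, and choose one index in each block. This makes $J_m=P/I_\pi^mP$ a finitely generated projective $R_k$-module. The tensor product over the blocks of the spaces of multidifferential operators is
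\[
\mathcal D_\pi=\varinjlim_m\mathrm{Diff}(J_m,R_k)=D_k\otimes_{R_k}\varinjlim_m\Hom_{R_k}(J_m,R_k).
\]
This is a flat $D_k$-module. The case $k=1$ proves the last assertion, since symmetric operators form a direct summand. We also obtain
\[
M_k\otimes_{D_k}\mathcal D_\pi=\varinjlim_m\Hom_\C(J_m,\C)=Q_{X^\pi}.
\]
Under this isomorphism $M_k'\otimes_{D_k}\mathcal D_\pi$ corresponds to $Q_{X^\pi\cap\Delta_{k-1}}$.

Sum over $\pi$ and take $S_p$-invariants. We see that the $p$-linear part of $G_k$ consists of the symmetric functionals supported on $\Delta_k$, and \eqref{eq:supports} gives the isomorphism. Finally, a cochain of degree at most $k$ has $p\le k$ arguments, and then $\Delta_k=X^p$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $E\to E'$ be a morphism of local algebras. If $\cC(E')\to\cC(E)$ is a quasi-isomorphism, then so is $C(E')\to C(E)$.
\end{proposition}
\begin{proof}
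By the K\"unneth formula, the cone of $\bar\cC(E')^{\otimes k}\to\bar\cC(E)^{\otimes k}$ is an acyclic complex of flat $D_k$-modules. The ring $D_k$ has finite global dimension, so the modules of cycles are flat too. Hence the cone stays acyclic after tensoring with $M_k/M_k'$. By Lemma \ref{lem:diag}, the map is a quasi-isomorphism on each $G_k/G_{k-1}$. The filtration is finite in each degree.
\end{proof}

\section{Truncated Weil Algebras}

\subsection{Characteristic Forms and Extensions}

Let $B(E)=\Omega\otimes_R\cC(E)$ be the de Rham complex of the $D$-algebra $\cC(E)$, with differential $\bd=d+\delta$. We first take $E=L$.

For $f\in R$, let $\rho(f)$ be the cochain $a\mapsto\rho(a)f$, and set $\omega(f)=df-\rho(f)$. Let $F$ be the ideal generated by the $\omega(f)$. Then $F^{n+1}=0$. In local coordinates, with $\rho^i=\rho(x_i)$ and $\omega^i=\omega(x_i)$, we have
\begin{equation}\label{eq:d}
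\bd\phi=\sum_i\omega^i\partial_i\phi+\Bigl(\sum_i\rho^i\partial_i+\delta\Bigr)\phi,\qquad
\bd\omega(f)=-\sum_i\omega^i\partial_i\rho(f),
\end{equation}
for $\phi\in\cC(L)$. Thus $F$ is a differential ideal. Moreover the substitution $df\mapsto\omega(f)$ identifies $B(L)$ with the complex of local cochains of $L$ with values in $\Omega$, where $L$ acts by Lie derivatives. The ideal $F^p$ corresponds to values in $\Omega^{\ge p}$.

We regard \eqref{eq:theta} as an element of degree $1$ of $B(L)\otimes_R\kk_X$. Let $\bd_\nabla$ be the extension of $\bd$ to this module by $\nabla$. Set
\[
\Phi_s=\Theta+s\,\bd_\nabla\theta+\tfrac{s^2}{2}[\theta,\theta],\qquad \Phi=\Phi_1 .
\]
Then we have the structure equation and the Bianchi identity
\begin{equation}\label{eq:weil}
\bd_\nabla\theta=\Phi-\Theta-\tfrac12[\theta,\theta],\qquad \bd_\nabla\Phi=-[\theta,\Phi].
\end{equation}
For a horizontal invariant polynomial $c$ of degree $k$ on $\kk_X$, the Chern-Simons form satisfies
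\[
\bd\,\mathrm{cs}_c=c(\Phi)-c(\Theta),\qquad \mathrm{cs}_c=k\int_0^1c(\theta,\Phi_s,\dots,\Phi_s)\,ds .
\]

\begin{lemma}\label{lem:bott}
The components of $\Phi$ lie in $F$.
\end{lemma}
\begin{proof}
Modulo $F$ we may replace $dx_i$ by $\rho^i$. The value of $\Phi$ on $(a,a')$ then becomes
\[
\Theta(\rho a,\rho a')+\nabla_{\rho a}\theta(a')-\nabla_{\rho a'}\theta(a)-\theta([a,a'])+[\theta(a),\theta(a')].
\]
This is $[\tilde a,\tilde a']-\widetilde{[a,a']}=0$.
\end{proof}

\begin{definition}
A \textbf{twist} of $L$ is a pair $(\kappa,h)$, where $\kappa$ is a non-zero horizontal invariant quadratic form on $\kk_X$ and $h\in\Omega^3$ satisfies $dh=\kappa(\Theta)$.
\end{definition}

Given a twist, set $\gamma=\mathrm{cs}_\kappa+h$. Then $\bd\gamma=\kappa(\Phi)\in F^2$ by Lemma \ref{lem:bott}. Hence $\gamma$ modulo $F^2$ is a cocycle of $L$ with values in the complex $R\to\Omega^1$. It consists of a $3$-cochain with values in $R$ and a $2$-cochain $\gamma_1$ with values in $\Omega^1$.

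Let $E_\kappa$ be the corresponding abelian extension of $L$. It is a local algebra with $L\oplus\Omega^1$ in degree $1$ and $R$ in degree $2$. Explicitly, let $b_0$ and $\beta=\sum\beta_i\,dx_i$ be the projections to $R$ and $\Omega^1$, and set $\mathbf b=b_0+\sum\omega^i\beta_i\in B(E_\kappa)$. Then $\delta b_0$ and $\delta\beta_i$ are determined by
\begin{equation}\label{eq:b}
\bd\mathbf b+\gamma\in F^2 .
\end{equation}
Here $F$ denotes the ideal generated by the $\omega(f)$ in $B(E_\kappa)$. The relation $\delta^2=0$ follows from $\bd\gamma\in F^2$.

\begin{definition}
We denote by $\widehat L$ the Lie algebra $(L\oplus\Omega^1)/dR$ obtained from $E_\kappa$. It is the extension of $L$ by the module $\Omega^1/dR$ with cocycle $\gamma_1$, up to sign.
\end{definition}

The element $1\in R\subset E_\kappa$ is central. Contraction with it is a derivation $\iota$ of degree $-2$ of both $\cC(E_\kappa)$ and $C(E_\kappa)$, and it commutes with the differentials. We give $\cC(E_\kappa)[y]$ and $C(E_\kappa)[y]$ the differential $\delta+y\iota$.

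\begin{lemma}\label{lem:cartan}
The cohomology ring of $C(E_\kappa)[y]$ is $H^*(\widehat L)$.
\end{lemma}
\begin{proof}
This is the cochain algebra of the $L_\infty$-algebra obtained from $E_\kappa$ by adjoining a central copy of $\C$ in degree $3$ which maps onto the constants. The projection of that algebra to $\widehat L$ is a strict morphism. It is a quasi-isomorphism, because $0\to\C\to R\to L\oplus\Omega^1\to\widehat L\to0$ is exact. Filtering by the number of arguments shows that it induces a quasi-isomorphism of cochain algebras.
\end{proof}

\subsection{Definition of the Weil Algebras}

Consider the free graded commutative $\Omega$-algebra on two copies of $\kk_X^\vee$, placed in degrees $1$ and $2$. We denote its tautological $\kk_X$-valued elements again by $\theta$ and $\Phi$, and define its differential by \eqref{eq:weil}.

If a twist is given, we also adjoin $y$ and generators $b$, $\eta$ of degrees $2$, $3$, with
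\begin{equation}\label{eq:string}
\bd y=0,\qquad \bd b=\eta-\gamma+y,\qquad \bd\eta=\kappa(\Phi).
\end{equation}
The components of $\Phi$ have \textit{weight} $1$, the element $\eta$ has weight $2$, and the remaining generators have weight $0$. The differential does not decrease the weight.

\begin{definition}
The \textbf{truncated Weil algebras} $\cW$ and $\cW_\kappa$ are the quotients of these two algebras by the elements of weight greater than $n$.
\end{definition}

By Lemma \ref{lem:bott} and \eqref{eq:b}, there are morphisms of differential algebras over $\Omega$ and $\Omega[y]$,
\[
\chi:\cW\to B(L),\qquad \chi:\cW_\kappa\to B(E_\kappa)[y].
\]
They send $\theta$ and $\Phi$ to the elements with the same names, $b$ to $\mathbf b$, and $\eta$ to $\bd\mathbf b+\gamma$.

For a differential module over $\Omega$ or $\Omega[y]$, a subscript $0$ will denote reduction modulo $\Omega^{>0}$ and $y$. The cohomology of the reduction carries a flat connection, namely the first differential of the filtration by form degree. It is therefore a bundle whenever it is finitely generated.

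Write $S^p=\Sym^p_R\kk_X^\vee$, and consider the modules of invariants
\[
\cI=(S^{n+1})^{\kk_X},\qquad \cI_\kappa=(S^{n+1}/\kappa S^{n-1})^{\kk_X}.
\]
The connection $\nabla$ induces flat connections on them.

\begin{lemma}\label{lem:conn}
The complexes $\cW_0$ and $(\cW_\kappa)_0$ have cohomology $R$ in degree $0$ and no cohomology in degrees $1,\dots,2n$. In degree $2n+1$ their cohomology is $\cI$ and $\cI_\kappa$, respectively.
\end{lemma}
\begin{proof}
Before truncation, the reduced algebra is freely generated by $\theta$, $b$ and their differentials, so its cohomology is $R$. Hence for $i>0$ the $i$-th cohomology after truncation is the $(i+1)$-st cohomology of the ideal of weight greater than $n$.

Filter this ideal by weight. Without twist, the piece of weight $p$ is the Chevalley-Eilenberg complex $\Lambda\kk_X^\vee\otimes_RS^p$. With a twist, multiplication by $\kappa$ is injective, so the piece of weight $p$ is quasi-isomorphic to $\Lambda\kk_X^\vee[b]\otimes_RS^p/\kappa S^{p-2}$. In both cases its cohomology starts in degree $2p$, where it consists of the invariants. The identification respects the connections, because $\bd\,c(\Phi)=(\nabla c)(\Phi)$ for an invariant polynomial $c$. The same holds modulo $\kappa$ for an invariant of the quotient.
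\end{proof}

\subsection{The Local Cohomology}

\begin{proposition}\label{prop:weil}
The maps $\chi_0:\cW_0\to\cC(L)$ and $\chi_0:(\cW_\kappa)_0\to\cC(E_\kappa)$ are quasi-isomorphisms.
\end{proposition}
\begin{proof}
We treat the second map. For the first, omit $b$, $\eta$ and all one-form arguments.

\medskip\noindent\textit{Step 1. Reduction to fibres.}
The cone of $\chi_0$ is a complex of flat modules. It is obtained by extension of scalars from a complex $K$ over a model $R'$ of $R$ defined over a countable subfield of $\C$. Every residue field of $R'$ embeds in $\C$ over that subfield. So if the cone has acyclic fibres at all points of $X(\C)$, then $K$ has acyclic fibres at all primes.

This implies that $K$ is acyclic. Otherwise, choose a prime $\mathfrak p$ maximal with $K/\mathfrak pK$ not acyclic. Every $f\notin\mathfrak p$ then acts invertibly on the cohomology of $K/\mathfrak pK$. That cohomology therefore equals the cohomology of the fibre at $\mathfrak p$, a contradiction.

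Fix $x\in X$. Choose formal coordinates in which the Christoffel symbols vanish at $x$, and apply Lemma \ref{lem:formal}. Grade $L_x$ and the formal one-forms by the Euler field. In the fibre at $x$, the map $\theta$ is the projection of $L_x$ onto its degree $0$ part $\gl_n\oplus\g$. The cochain $\Phi$ vanishes except on pairs of degrees $-1$ and $1$, where $\Phi(\partial_i,a)=-[\partial_i,a]$.

\medskip\noindent\textit{Step 2. Two filtrations.}
Filter the source by the number of factors $b$ and $\eta$, and the target by the number of arguments which are functions or one-forms. Passing to graded complexes removes $\gamma$ and $\kappa(\Phi)$ from \eqref{eq:b} and \eqref{eq:string}. Thus we may assume that the extension is a semidirect product. By \eqref{eq:d}, $\chi_0(\eta)$ is now the cochain
\[
(a,a',\beta)\mapsto\pm\,d\beta(\rho a,\rho a')(x).
\]
The linear vector fields $\gl_n$ act semisimply on both complexes, and $\chi_0$ commutes with their Lie derivatives and contractions. By the Hochschild-Serre spectral sequence, it suffices to compare the $\gl_n$-basic subcomplexes.

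Filter the target by the number of arguments in $L_x$. Filter the source accordingly, giving $b,\theta,\Phi,\eta$ the degrees $0,1,2,2$. The graded differential is zero on the source. On the target it is induced by the formal de Rham differential from functions to one-forms.

Let $\overline\Omega$ denote formal one-forms modulo exact forms. On the first pages we obtain $\C[b]$ tensored with the map
\begin{equation}\label{eq:inv}
\Lambda\g^*\otimes\Bigl(\Sym(\gl_n\oplus\g)^*\otimes\Lambda(\eta)\Bigr)^{GL_n}_{\mathrm{weight}\le n}
\longrightarrow\Bigl(\Lambda(L_x/\gl_n)^*\otimes\Lambda\overline\Omega^{\,*}\Bigr)^{GL_n},
\end{equation}
where the duals are continuous. Both filtrations are finite in each degree. It remains to prove that \eqref{eq:inv} is bijective.

\medskip\noindent\textit{Step 3. Surjectivity.}
Let $U$ be the span of the $\partial_i$. The arguments of degree $j>0$ are of three kinds:
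\[
S^{j+1}U^*\otimes U,\qquad S^jU^*\otimes\g,\qquad\text{a quotient of } S^{j-1}U^*\otimes U^*\quad(j\ge2).
\]
Consider an invariant cochain with $p$ arguments in $U$. Then $p\le n$, and the positive degrees of its other arguments add up to $p$. By the first fundamental theorem for $GL_n$, it is a combination of alternated complete contractions.

The $p$ vectors are alternating, so at most one of them can be contracted with each symmetric group of indices. Hence an argument of the first or second kind absorbs at most one vector, and an argument of the third kind absorbs at most two. In particular, no argument absorbs more vectors than its degree. Since all $p$ vectors must be absorbed, each argument absorbs exactly as many vectors as its degree.

Thus arguments of the first two kinds have degree $1$ and enter through $\Phi$. Arguments of the third kind have degree $2$ and enter through $\eta$. The remaining matrix indices are contracted into traces. The cochain therefore lies in the image of \eqref{eq:inv}.

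\medskip\noindent\textit{Step 4. Injectivity.}
The factor $\Lambda\g^*$ plays no role. We may fix the degree $r$ in $\gl_n^*$, the degree $s$ in $\g^*$ and the degree $\epsilon\in\{0,1\}$ in $\eta$, with $p=r+s+2\epsilon\le n$. The invariants of degree $r$ on $\gl_n$ have as a basis the products of traces of powers $\tr_\lambda$, indexed by partitions $\lambda$ of $r$.

Let $\sigma\in S_r$ have cycle type $\nu$. Evaluate on $\partial_1,\dots,\partial_p$ together with
\[
x_ix_{\sigma(i)}\partial_i\quad(i\le r),\qquad x_i\xi_i\quad(r<i\le r+s,\ \xi_i\in\g),
\]
and with $x_{p-1}dx_p$ if $\epsilon=1$. On a cycle of $\sigma$ of length at least $2$, there are exactly two ways to match the $\partial_i$ with the quadratic fields. One produces matrix units forming that cycle, and these must make up a single trace. The other produces distinct diagonal matrix units, each of which must make up a trace by itself. A fixed point produces one diagonal matrix unit.

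Hence $\tr_\lambda$ contributes only if $\lambda$ is obtained from $\nu$ by breaking some parts into parts equal to $1$. For $\lambda=\nu$ its contribution is a non-zero constant times the polarized polynomial on $\g$, evaluated at the $\xi_i$. This triangularity proves injectivity.
\end{proof}

\section{The Global Cohomology}

\subsection{Minimal Models and Their Section Algebras}

In this subsection $\mathcal A$ is $\cW$ or $\cW_\kappa$, and $\Omega'$ is $\Omega$ or $\Omega[y]$ accordingly.

\begin{definition}
A \textbf{minimal model} of $\mathcal A$ is a morphism of differential $\Omega'$-algebras
\[
\cM=\Omega'\otimes_R\Sym_RV\longrightarrow\mathcal A
\]
such that $V=\bigoplus_{i\ge2n+1}V^i$ with each $V^i$ a bundle, the differential of $\cM_0$ is decomposable, and $\cM_0\to\mathcal A_0$ is a quasi-isomorphism.
\end{definition}

\begin{lemma}\label{lem:model}
A minimal model exists. In any minimal model each $V^i$ carries a flat connection, and $V^{2n+1}$ is $\cI$ or $\cI_\kappa$.
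\end{lemma}
\begin{proof}
Suppose that the generators of degree less than $i$ have been chosen, and that the cone $K$ of the resulting map satisfies $H^j(K_0)=0$ for $j<i$. By Lemma \ref{lem:conn}, we may start with no generators and $i=2n+1$. Set $V^i=H^i(K_0)$, which is a bundle with a flat connection.

Filter the complex $\Hom_{\Omega'}(\Omega'\otimes_RV^i,K)$ by the degree in $\Omega'$. Its first page is $\Omega'\otimes_R\Hom_R(V^i,H^*(K_0))$. The identity of $V^i$ is horizontal and lies in the lowest row, so it survives. We obtain a chain map $\Omega'\otimes_RV^i\to K$.

Its two components define the differential on $V^i$ and the map $V^i\to\mathcal A$. The reduction of this differential is decomposable for degree reasons. Adjoining $V^i$ kills $H^i(K_0)$ and creates no cohomology in lower degrees. This completes the induction.

In any minimal model, the component $V^i\to\Omega^1\otimes_RV^i$ of the differential is a connection. It is flat by $\bd^2=0$ and minimality. Finally $V^{2n+1}=H^{2n+1}(\cM_0)$, so Lemma \ref{lem:conn} applies.
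\end{proof}

Given a minimal model, set $E_\cM=\Omega\otimes_RV^\vee$, with $\Omega^j\otimes_R(V^i)^\vee$ in degree $i-j$. These degrees are at least $n+1$. The pairing $V\otimes_RE_\cM\to\Omega$ defines a tautological map
\[
\tau:V\to\Omega\otimes_R\cC(E_\cM).
\]
We extend it to a morphism of $\Omega'$-algebras $\cM\to\Omega'\otimes_R\cC(E_\cM)$.

The map $\tau\bd-d\tau$ is $R$-linear on $V$, and the components of $\tau(V)$ freely generate $\cC(E_\cM)$ as a $D$-algebra. Hence there is a unique $D$-linear derivation $\delta$ with $(d+\delta)\tau=\tau\bd$. It satisfies $\delta^2=0$, since $\delta^2\tau=0$. Thus $E_\cM$ is a local algebra, defined over $\Lambda(y)$ in the twisted case.

\begin{definition}
The \textbf{section algebra} $\Gamma(\cM)$ is $C(E_\cM)$ in the untwisted case and $C(E_\cM)[y]$ in the twisted case, with the induced differential.
\end{definition}

This is Haefliger's construction \cite{Hae82}, with bundles in place of vector spaces.

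\begin{lemma}\label{lem:spencer}
The map $\tau_0:\Sym_RV\to\cC(E_\cM)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter by polynomial degree, which is a finite filtration in each degree. In characteristic zero, symmetric powers preserve quasi-isomorphisms of complexes of flat $R$-modules. So it suffices to treat the linear part
\[
V\to D\otimes_R\Lambda T\otimes_RV .
\]
Filter the target by the order in $D$ plus the degree in $\Lambda T$. By minimality, the graded complex is the Koszul complex $\Sym T\otimes_R\Lambda T$ tensored with $V$. Its cohomology is $V$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $L$ be a transitive Lie algebroid on a connected smooth affine variety of positive dimension.
\begin{enumerate}
\item For every minimal model $\cM$ of $\cW$, there is an isomorphism of graded algebras $H^*(L)\cong H^*(\Gamma(\cM))$.
\item For every twist of $L$ and every minimal model $\cM$ of $\cW_\kappa$, there is an isomorphism of graded algebras $H^*(\widehat L)\cong H^*(\Gamma(\cM))$.
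\end{enumerate}
\end{theorem}
\begin{proof}
Let $E$ be $L$ or $E_\kappa$. Composing the minimal model with $\chi$ gives a morphism $g:\cM\to\Omega'\otimes_R\cC(E)$. The components of $g|_V$ define a $D$-linear algebra morphism $\tilde g:\cC(E_\cM)\to\cC(E)$, over $\Lambda(y)$ in the twisted case, such that $g=(1\otimes\tilde g)\tau$. It commutes with the differentials, since $g$ and $\tau$ do.

The map $g_0$ is a quasi-isomorphism by Proposition \ref{prop:weil}, and $\tau_0$ is one by Lemma \ref{lem:spencer}. Hence $\tilde g$ is a quasi-isomorphism modulo $y$. By Proposition \ref{prop:local}, so is the induced map $C(E_\cM)\to C(E)$. This proves the first assertion.

In the twisted case, the five lemma shows that $C(E_\cM)[y]\to C(E_\kappa)[y]$ is a quasi-isomorphism. The second assertion now follows from Lemma \ref{lem:cartan}.
\end{proof}

\begin{corollary}\label{cor:low}
The spaces $H^i(L)$ and $H^i(\widehat L)$ are finite-dimensional for all $i$. Moreover
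\[
H^i(L)=0\quad(0<i\le n),\qquad H^{n+1}(L)\cong H^n_{\mathrm{dR}}(X,\cI^\vee)^* .
\]
If $n\ge2$, then $H^i(\widehat L)\cong H^i(S^3;\C)$ for $i\le n$, and
\[
H^{n+1}(\widehat L)\cong H^{n+1}(S^3;\C)\oplus H^n_{\mathrm{dR}}(X,\cI_\kappa^\vee)^* .
\]
\end{corollary}
\begin{proof}
Work first modulo $y$. The linear complex $E_\cM$ has a filtration whose graded pieces are the de Rham complexes of the flat bundles $(V^i)^\vee$. These have finite-dimensional cohomology, since flat bundles are holonomic $D$-modules. Filtering $\Sym_\C E_\cM$ by polynomial degree shows that its homology is finite-dimensional in each degree.

This homology vanishes in degrees $1,\dots,n$. In degree $n+1$ it is $H^n_{\mathrm{dR}}(X,(V^{2n+1})^\vee)$, by minimality. This proves the assertions on $L$. For $\widehat L$, use the exact sequence
\[
H^{i-1}(C(E_\cM))\to H^{i-3}(C(E_\cM))\xrightarrow{\,y\,}H^i(\widehat L)\to H^i(C(E_\cM))\to H^{i-2}(C(E_\cM)).\qedhere
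\]
\end{proof}

\begin{example}[irregular connections]
Let $X=\mathbb A^1$ and $m\ge1$. Let $\mathcal E$ be the trivial line bundle with connection $d+mx^{m-1}dx$, and set $L=\mathcal E\rtimes T$. Then $\cI^\vee=R\oplus\mathcal E\oplus\mathcal E^{\otimes2}$, and Corollary \ref{cor:low} gives
\[
\dim H^2(L)=2(m-1).
\]
These algebroids are all analytically isomorphic. So in general $H^*(L)$ is not determined by the analytic algebroid, and in particular it has no topological description.
\end{example}

\section{Topological Description}

\subsection{Atiyah Algebroid Cases}

Let $G$ be a connected reductive group, $P$ a principal $G$-bundle on $X$, and $L=\mathrm{At}(P)$. Let $I$ be the algebra of invariant polynomials on $\gl_n\oplus\g$. We identify it with $H^*(BGL_n\times BG;\C)$ by the Chern-Weil isomorphism. Elements of $I$ define horizontal invariant polynomials on $\kk_X$.

Let $\mathbf c=(c_1,\dots,c_m)$ be part of a system of homogeneous rational generators of $I$, of polynomial degrees $d_1,\dots,d_m$. Set $A=\Q[c_1,\dots,c_m]$, and let $\bar A$ be its quotient by the polynomials of degree greater than $n$. The map $A\to\bar A$ is a Sullivan model of the inclusion of the rational $2n$-skeleton
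\[
Z_{\mathbf c}\longrightarrow\mathbf K_{\mathbf c}=\prod_iK(\Q,2d_i).
\]
Let $Y_{\mathbf c}$ be its homotopy fibre. It has the model
\[
\bar A\otimes\Lambda(u_1,\dots,u_m),\qquad du_i=c_i,
\]
and is $2n$-connected.

The characteristic classes of $T$ and $P$ give a map $X(\C)\to\mathbf K_{\mathbf c}$. We denote by $\mathcal S_{\mathbf c}$ the space of its homotopy lifts to $Z_{\mathbf c}$. This is the space of sections of a fibration over $X(\C)$ with fibre $Y_{\mathbf c}$.

We use the following form of the model for spaces of sections (\cite{Hae82}; see also \cite{BrS97,Ber15}). Suppose that a map of simply connected rational spaces of finite type has the relative minimal model $A\to A\otimes\Sym V_0$, with $V_0$ in degrees at least $n+2$. Let a finite complex $M$ of dimension at most $n$ map to the base. Let $A\to A_M$ model this map, with $A_M$ concentrated in degrees at most $n$. Then the Chevalley-Eilenberg cohomology of the $L_\infty$-algebra $A_M\otimes V_0^*$ is the cohomology of the space of lifts.

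The space $X(\C)$ has the homotopy type of such a complex $M$. By Grothendieck's comparison theorem, we may take $A_M=\Omega$ after extending scalars to $\C$. The map $A\to\Omega$ is then $c_i\mapsto c_i(\Theta)$.

\begin{theorem}\label{thm:top}
Let $L=\mathrm{At}(P)$ with $G$ connected and reductive.
\begin{enumerate}
\item If $c_1,\dots,c_m$ generate $I$, then $H^*(L)\cong H^*(\mathcal S_{\mathbf c};\C)$.
\item Let $(\kappa,h)$ be a twist with $\kappa\in I$ indecomposable, and choose $\mathbf c$ so that $c_1,\dots,c_m,\kappa$ freely generate $I$. Then
\[
H^*(\widehat L)\cong H^*(S^3\times\mathcal S_{\mathbf c};\C).
\]
\end{enumerate}
Both are isomorphisms of graded algebras.
\end{theorem}
\begin{proof}
Consider the differential $A$-algebra
\[
\mathcal U=A\otimes\bar A\otimes\Lambda(u_1,\dots,u_m),\qquad du_i=1\otimes c_i-c_i\otimes1 .
\]
It is quasi-isomorphic to $\bar A$. Let $\mathcal A$ be $\cW$ or $\cW_\kappa$, and define
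\[
\psi:\Omega'\otimes_A\mathcal U\to\mathcal A,\qquad 1\otimes c_i\mapsto c_i(\Phi),\quad u_i\mapsto\mathrm{cs}_{c_i}.
\]
We claim that $\psi_0$ is a quasi-isomorphism. Both sides have bundles as cohomology, so we may check this on fibres. We filter by weight and write $\kk=\gl_n\oplus\g$.

Since $\kk$ is reductive, $H^*(\kk,N)=H^*(\kk)\otimes N^{\kk}$ for every finite-dimensional semisimple module $N$. Moreover $H^*(\kk)$ is the exterior algebra on the weight $0$ parts of the Chern-Simons forms of a system of generators of $I$. This proves the claim without twist.

With a twist, the piece of weight $p$ is quasi-isomorphic to
\[
\Lambda\kk^*[b]\otimes\Sym^p\kk^*/\kappa\Sym^{p-2}\kk^*,
\]
as in Lemma \ref{lem:conn}. The differential of $b$ is minus the primitive generator attached to $\kappa$. These two generators cancel, and the cohomology is $\Lambda(u_1,\dots,u_m)\otimes(I/\kappa)_p$. Since $I/\kappa=A\otimes\C$, the claim follows in this case too.

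Now choose a relative minimal model $A\otimes\Sym V_0\to\mathcal U$. Its generators have degrees at least $2n+1$. By the claim, $\cM=\Omega'\otimes\Sym V_0$ is a minimal model of $\mathcal A$. Its differential does not involve $y$. Hence $\Gamma(\cM)$ is the Chevalley-Eilenberg algebra of $\Omega\otimes V_0^*$, tensored with $\Lambda(y)$ in the twisted case. The assertions follow from Theorem \ref{thm:main} and the model for spaces of sections.
\end{proof}

For trivial $G$, the first assertion is the theorem of Hennion-Kapranov.

\subsection{Toroidal Cases}

Let $X=(\C^\times)^n$, let $\g$ be simple, and let $L=(\g\otimes R)\rtimes T$. We use the trivial connection on $L$ and the flat connection on $T$ for which the fields $t_i\partial/\partial t_i$ are horizontal. Then $\Theta=0$ and $\theta(\xi+u)=(-J(u),\xi)$, where $J(u)$ is the Jacobian matrix in logarithmic coordinates.

For $\mu,\nu\in\C$, take $h=0$ and
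\[
\kappa\bigl((M,\xi),(M',\xi')\bigr)=(\xi|\xi')+\mu\tr(MM')+\nu\tr M\tr M' ,
\]
where $(\,|\,)$ is a non-zero invariant form on $\g$. In logarithmic coordinates we have $\Phi=\sum\omega^i\partial_i\theta$ and
\[
\gamma=\kappa(\theta,\Phi)-\tfrac16\kappa(\theta,[\theta,\theta]).
\]
Modulo exact forms, the cocycle defining $\widehat L$ is therefore a non-zero multiple of
\[
(\xi|d\xi')+\mu\tr\bigl(J(u)\,dJ(u')\bigr)+\nu\tr J(u)\,d\tr J(u').
\]
Thus the algebras $\widehat L$ are the full toroidal Lie algebras of \cite{Bil06}, up to the normalization of $\mu$ and $\nu$. We write $\g(\mu,\nu)$ for them.

Let $2=e_1<e_2\le\dots\le e_\ell$ be the degrees of the basic invariants of $\g$. Let $\mathbf c$ consist of the $n$ Chern classes and the basic invariants of degrees $e_2,\dots,e_\ell$. Together with $\kappa$ they freely generate $I$. The classifying map is null-homotopic, so Theorem \ref{thm:top} gives the following.

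\begin{corollary}\label{cor:toroidal}
For every simple Lie algebra $\g$, every $n\ge1$ and all $\mu,\nu\in\C$, there is an isomorphism of graded algebras
\[
H^*(\g(\mu,\nu))\cong H^*\bigl(S^3\times\Map((S^1)^n,Y);\C\bigr).
\]
Here $Y$ is the rational space with model
\[
\Q[c_1,\dots,c_n,p_2,\dots,p_\ell]/(\text{degree}>2n)\otimes\Lambda(u_1,\dots,u_n,v_2,\dots,v_\ell),
\]
where $c_i$ has degree $2i$, $p_j$ has degree $2e_j$, $du_i=c_i$ and $dv_j=p_j$. In particular, the cohomology ring does not depend on $\mu$ and $\nu$.
\end{corollary}

\begin{example}
For $\g=\mathfrak{sl}_2$ there are no generators $p_j$, and $Y$ is the Gelfand-Fuks space of $W_n$. Hence
\[
H^*(\mathfrak{sl}_2(\mu,\nu))\cong H^*(S^3;\C)\otimes H^*\bigl(\mathrm{Der}\,\C[t_1^{\pm1},\dots,t_n^{\pm1}]\bigr).
\]
For $n=1$ and any simple $\g$, the space $Y$ is rationally $S^3\times\prod_{j\ge2}S^{2e_j-1}$. The cohomology of $\g(\mu,\nu)$ is then free graded commutative, with one generator of degree $2$, two of degree $3$, and generators of degrees $2e_j-2$ and $2e_j-1$ for each $j\ge2$. For $n\ge2$, Corollary \ref{cor:low} shows that every central extension of $\g(\mu,\nu)$ splits.
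\end{example}

\end{document}
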